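# Near-Optimal Three-Server ORAM with Perfect Security via Replayable Search Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *multi-server oblivious RAM* (ORAM) spreads a memory of $N$ blocks over non-colluding servers so that no single server learns the contents or the access pattern. We study this primitive without cryptographic assumptions. For blocks of $\Theta(\log N)$ bits, the best known overhead is $O(\log^2 N)$ if the servers only store data and $O(\log^2 N/\log\log N)$ if they may compute. The lower bound for storage-only servers is $\Omega(\log N)$.

We close this gap up to a factor of $\log^{o(1)} N$. Our ORAM is perfectly secure and uses three storage-only servers, linear space, and a constant number of private words. Its amortized overhead is $\log N\cdot 2^{O(\sqrt{\log\log N})}$. For blocks of $\log^{1+\varepsilon}N$ bits, with any constant $\varepsilon>0$, the overhead is the optimal $\Theta(\log N)$.

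As a consequence, three parties can access a secret-shared memory of $O(\log N)$-bit words with perfect semi-honest security and $\log^{2+o(1)}N$ bits of communication per access (amortized). The previous bound was $O(\log^3N/\log\log N)$.

## 1 Introduction

An *oblivious RAM* [11] lets a client use an untrusted memory without disclosing which locations it accesses. With a single server, the contents must also be encrypted. With several non-colluding servers they can be secret-shared instead, so the entire system can be secure against unbounded adversaries.

As a motivating example, consider three parties who want to run a RAM program on their joint private data. Classical protocols evaluate each processor step with perfect security [3]. The expensive part is reading from a secret address, which is the task of a multi-server ORAM.

Logarithmic overhead is achievable with pseudorandom functions [13, 2], which let the client compute where a block is stored. Without them, the locations must be recorded in a *position map*. This map is usually stored recursively in $\Theta(\log N)$ smaller ORAMs. As a result, the known overhead for small blocks has remained essentially quadratic in $\log N$, even for statistical security.

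We show that this second logarithmic factor is almost entirely avoidable. Our starting point is the oblivious priority queue of Thießen and Vahrenhold [14], whose geometrically growing levels are rebuilt in linear time without sorting. We maintain a single search tree in this way and use it in place of the recursion.

### 1.1 Multi-Server ORAM

We use words of $w=\Theta(\log N)$ bits. The client maintains an array of $N$ blocks of $d\le N^{O(1)}$ words each under an online sequence of reads and writes. It has $O(1)$ private words and handles blocks word by word. As usual for perfect security, it can sample uniformly from a given integer range.

The servers only read and write words at the client's request. The *cost* of an operation is the number of words transferred, and the *overhead* is the amortized cost divided by $d$. Logarithms are binary.

#### 1.1.1 Security Definition

The *view* of a server is the sequence of requests it receives during each operation, including both addresses and contents.

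**Definition 1 (Perfect Security).** A multi-server ORAM is perfectly secure if it always answers correctly and, for each single server, any two operation sequences of equal length induce identically distributed views.

### 1.2 Previous Work

| security | servers | amortized cost in words | |
|---|---|---|---|
| computational | 2, storage-only | $O(d\log N)$ | [13] |
| statistical | 2, computing | $O(d\log_b N+\omega(1)\,b\log_bN\log N)$ | [1] |
| perfect | 3, storage-only | $O(d\log N+\log^2N)$ | [7] |
| statistical, perfect | 3, computing | $O(d\log_bN+\omega(1)\,b+\log^2N/\log\log N)$ | [10] |
| perfect | 3, storage-only | $O(d\log N)+\log^{1+o(1)}N$ | **new** |

*Table 1: Multi-server ORAMs. The parameter $b\ge2$ can be chosen freely.*

**Upper Bounds.** Table 1 summarizes the relevant results. The work closest to ours is that of Chan, Katz, Nayak, Polychroniadou, and Shi [7]. They show that three servers can shuffle, compact, and merge in linear time, and they combine these primitives with a recursive position map. Their overhead is logarithmic for blocks of $\Omega(\log^2N)$ bits. Falk, Noble, and Ostrovsky [10] save a factor of $\log\log N$ with computing servers. For comparison, Chan, Shi, Lin, and Nayak [8] hide the access pattern perfectly on a single server with overhead $O(\log^3N/\log\log N)$.

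**Lower Bounds.** Larsen, Simkin, and Yeo [12] prove that an online ORAM with a constant number of storage-only servers and $O(1)$ private words has overhead $\Omega(\log N)$. This holds even for computational security against one corrupted server.

### 1.3 Contributions

- We give a position map with amortized cost $\log N\cdot2^{O(\sqrt{\log\log N})}$ (Theorem 6). Its new ingredient is that it discards most pointers found during a search and recovers them by replaying parts of that search.
- We derive a perfectly secure three-server ORAM with overhead $\log^{1+o(1)}N$ (Theorem 7). It is optimal for blocks of $\log^{1+\varepsilon}N$ bits. For single-word blocks, we determine the exponent of $\log N$ but leave a gap of $2^{O(\sqrt{\log\log N})}$.
- We obtain the same bounds for three-party computation on a secret-shared memory (Theorem 8).

All bounds on the cost hold for every outcome of the random choices.

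## 2 Position Map from Read-Once Tables

Let $N=2^\ell\ge4$. A position map stores a *label* of $O(1)$ words for each key in $\{0,\dots,N-1\}$. It supports one operation:

- $\mathrm{Swap}(x,z)$: Return the label of key $x$ and replace it by $z$.

Our map is a search tree whose nodes are distributed over levels $0,\dots,\ell-1$. Level $i$ is rebuilt every $2^i$ operations. A search starts in a short *root list* and follows pointers into larger levels.

A server would notice if a node were read twice, so a search uses up the nodes it reads. The obvious remedy is to save their unused child pointers in the root list. However, each operation then saves $\Theta(\log N)$ pointers, and these migrate through $\Theta(\log N)$ levels.

We instead save a few *tokens*. A token describes a stretch of the search, which can be replayed on spare copies of the nodes when one of its pointers is needed. We will nest tokens so that both the number of saved entries and the number of copies stay small.

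**Oblivious Building Blocks.** We use *secret arrays*, whose contents are hidden but whose accessed positions are public. We also use *read-once tables*. A table with $n$ records and *budget* $m$ supports three operations:

- Prepare: Return a secret array of $n$ *handles* of $O(1)$ words, one per record.
- Fill: Store the $n$ records. This is done once, at any time after Prepare.
- $\mathrm{Fetch}(h)$: Return the record with handle $h$, or perform a dummy fetch if $h=\bot$. At most $m$ fetches are allowed, all after Fill.

A deterministic program with $O(1)$ private words that uses these objects is *admissible* if:

1. Its sequence of operations, including sizes, array positions, and the tables addressed, depends only on $N$, $d$, and the number of requests so far.
2. Handles are only copied, compared with $\bot$, and passed to Fetch.
3. No record of any table is fetched twice.

**Lemma 2 (Read-Once Tables via [7]).** An admissible program can be run on three servers with perfect security. An array access costs $O(1)$. For records of $c$ words, a table takes $O(c(n+m))$ space and total cost. An admissible program can also *compact* an array of $n$ such records, that is, move the non-dummy records to the front in their original order, at cost $O(cn)$.

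We include a proof in Appendix A.

**Comparison with Thießen and Vahrenhold [14].** Their priority queue maintains the invariant that the levels below $i$ hold everything needed until level $i$ is rebuilt. It restores this invariant by collecting the small levels and redistributing them by rank, in linear-time passes of geometrically decreasing size. We adopt this scheme: our small levels hold a short list from which every key can still be reached.

The difference is that a priority queue answers from level $0$, whereas a search consumes nodes on all levels. The tokens address this difference.

We also use several other known ideas. The rebuilding schedule goes back to hierarchical ORAM [11], and storing handles in parent nodes is standard for oblivious data structures [15]. Representing a level by a sample in the preceding one is the idea of fractional cascading [9] and lookahead arrays [4]. Nested recomputation from checkpoints is familiar from Bennett's reversible simulation [5].

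### 2.1 Details of the Construction

Set
$$r=\lceil\sqrt{\log\ell}\,\rceil,\qquad k=2^r,\qquad Q=rk+3,\qquad q=2rkQ .$$
Then $k^r\ge\ell$, and $k$, $Q$, and $q$ are all $2^{O(r)}$.

**Bands.** For $0\le p\le r$, the *bands* of depth $p$ are the nonempty sets
$$\{0,\dots,\ell-1\}\cap[\,jk^{r-p},(j+1)k^{r-p}),\qquad j=0,1,\dots$$
Bands of different depths count as distinct. They form a tree in which each band has at most $k$ children and the leaves are the single levels $\{i\}$. Let $a(\Gamma)=\min\Gamma$ be the *start* of band $\Gamma$.

Let $\prec$ be the preorder of this tree, with children ordered by their starts. We append a last element $\infty$ with $a(\infty)=\ell$. Starts are nondecreasing along $\prec$, and we write $\Delta_i$ for the first element with start $i$.

We say that $\Delta$ is *behind* $\Gamma$ if $a(\Delta)>\max\Gamma$. Thus $\Delta\succ\Gamma$ if and only if $\Delta$ is a proper descendant of $\Gamma$ or is behind $\Gamma$.

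**Lanes.** A *lane* for a band of depth $p$ is a string in $\{0,\mathsf L,\mathsf R\}^p$. Level $i$ consists of $3^r$ read-once tables $T_{i,\lambda}$, one for each lane $\lambda$ of length $r$. All of them store the same nodes. A pointer to a node consists of its $3^r$ handles.

**Entries.** An *entry* $e$ has a nonempty key interval $I(e)$ and an *owner* $\operatorname{own}(e)$. There are three kinds:

- A *data entry* has an interval $\{x\}$ and holds a label. Its owner is $\infty$.
- A *node entry* points to a node of some level $i$. Its owner is $\{i\}$. Its *expansion* is that node, which is a list of at most four entries.
- A *token* holds a tuple $(\beta,\sigma,y,f)$ of a non-root band, a side $\sigma\in\{\mathsf L,\mathsf R\}$, a key, and an entry. Its owner is the parent of $\beta$. Its expansion is the list of entries left on side $\sigma$ by a search for $y$ from $f$ through $\beta$.

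Algorithm 1 makes the last definition precise. Lists are always in key order, and $I(A)$ is the union of the intervals in a list $A$. An entry is *behind* $\Gamma$ if its owner is.

**Algorithm 1.** Expand an entry, and search for $x$ from entry $e$ through band $\Gamma$.

```
procedure Expand(λ, e)
    if e is a node entry of level i:
        return its node, fetched from T[i,λ]
    if e is a token (β, σ, y, f):
        (A, f*, B) ← Walk(β, λσ, y, f)                      ▷ replay
        return A if σ = L, and B if σ = R

procedure Walk(Γ, λ, x, e)
 1  A, B ← empty lists
 2  if own(e) = Γ: split Expand(λ, e) into (A, e, B) with x ∈ I(e)
 3  for each child β of Γ, in order:
 4      (A', e', B') ← Walk(β, λ0, x, e)
 5      if A' is nonempty: append token (β, L, x, e) with interval I(A') to A
 6      if B' is nonempty: prepend token (β, R, x, e) with interval I(B') to B
 7      e ← e'
 8  return (A, e, B)
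```

For now, we analyze the construction as if nodes could be read repeatedly. Section 2.2 shows that this never happens. The result of Walk is independent of the lane: it depends only on $\Gamma$, $x$, $e$, and the nodes of the levels in $\Gamma$.

We define *valid* entries recursively:

- Every data entry is valid.
- A node entry of level $i$ is valid if it points to a current node whose entries are valid, are behind $\{i\}$, and partition its interval.
- A token $(\beta,\sigma,y,f)$ is valid if $f$ is valid, $y\in I(f)$, $\operatorname{own}(f)\succeq\beta$, and the token's expansion partitions its interval.

For a list $X$ of valid entries, let $\operatorname{fr}_\Delta(X)$ be the result of repeatedly expanding all entries with owner $\prec\Delta$. This process terminates, since expansion strictly increases the owner (for tokens, by part (a) of the next lemma).

**Lemma 3 (Walks).** Let $\Gamma$ have depth $p$, and let $e$ be valid with $x\in I(e)$ and $\operatorname{own}(e)\succeq\Gamma$. The result $(A,e^*,B)$ of $\mathrm{Walk}(\Gamma,\lambda,x,e)$ satisfies:

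- (a) The list $A\,e^*B$ partitions $I(e)$ into valid entries with owners $\succeq\Gamma$. The entry $e^*$ contains $x$ and is behind $\Gamma$. The only entries owned by $\Gamma$ are the tokens created in lines 5 and 6.
- (b) $|A|,|B|\le3+k(r-p)\le Q$.
- (c) $\operatorname{fr}_\Delta(A\,e^*B)=\operatorname{fr}_\Delta(e)$ for every $\Delta$ behind $\Gamma$.

*Proof.* We use induction from the leaves to the root. Let $\beta_1,\dots,\beta_m$ be the children of $\Gamma$, with $m=0$ for a leaf. Let $(A_0,e_0,B_0)$ be the triple after line 2, and let $(A_j,e_j,B_j)$ be the result of line 4 for $\beta_j$. Define
$$X_j=A_0A_1\cdots A_j\;e_j\;B_j\cdots B_1B_0 .$$

The list $X_0$ partitions $I(e)$ into valid entries with owners $\succ\Gamma$. This is immediate if line 2 does nothing. Otherwise it follows from the validity of $e$ and, for a token, the induction hypothesis. For a leaf, this proves all three claims.

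For an inner band, $\operatorname{own}(e_0)\succeq\beta_1$. By induction, each $e_j$ contains $x$ and is behind $\beta_j$, so it is a permitted input for the next child. The last entry $e_m$ is behind $\Gamma$. The returned list is $X_m$ with every nonempty $A_j$ and $B_j$, $j\ge1$, replaced by a valid token that expands to it. This proves (a).

The lists $A_0$ and $B_0$ have length at most $3+k(r-p-1)$ by induction, and each receives at most $k$ tokens. This proves (b).

Applying (c) to the first $j$ children gives
$$\operatorname{fr}_\Delta(X_j)=\operatorname{fr}_\Delta(e)\quad\text{whenever $\Delta\succ\Gamma$ is behind each of $\beta_1,\dots,\beta_j$.}\tag{1}$$
Taking $j=m$ and expanding the new tokens proves (c). ∎

**Operations.** The root list $R$ partitions the keys. To perform $\mathrm{Swap}(x,z)$, we scan $R$ for the entry $e$ containing $x$ and call Walk on the root band with the empty lane. In the result $(A,e^*,B)$, the entry $e^*$ is behind the root band, so it is a data entry for $x$. We return its label. In $R$, we replace $e$ by $A$, a new data entry for $x$ with label $z$, and $B$.

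During a Swap, every band receives exactly one call of Walk in the all-zero lane. We call this its *primary call*.

After the $t$-th Swap we call $\mathrm{Rebuild}(i)$ for the largest $i<\ell$ such that $2^i$ divides $t$. This procedure has an *expansion phase*, which reads the old levels, and a *grouping phase*, which replaces the levels $0,\dots,i$.

An *epoch* of $\Gamma$ begins after a rebuild with $i\ge a(\Gamma)$ and ends with the expansion phase of the next such rebuild. It contains $2^{a(\Gamma)}$ Swaps, and the nodes of the levels in $\Gamma$ are fixed throughout. Every epoch of $\Gamma$ lies within an epoch of each child of $\Gamma$.

The invariants concern the *frontiers* $F_\Delta=\operatorname{fr}_\Delta(R)$.

**Lemma 4 (Invariants).** For every band $\Gamma$, the following holds:

- (a) The entries of $R$ are valid, and $F_\infty$ lists the current labels of all $N$ keys.
- (b) When an epoch of $\Gamma$ begins, $F_\Gamma$ is the list of node entries of level $a(\Gamma)$. Within the epoch, only Swaps change $F_\Gamma$.
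- (c) In $\mathrm{Swap}(x,z)$, the primary call for $\Gamma$ receives the entry $e\in F_\Gamma$ containing $x$. If it returns $(A,e^*,B)$, the only change to $F_\Gamma$ is that $e$ is replaced by $A\,Z\,B$. Here $Z$ consists of entries behind $\Gamma$ and includes the new data entry for $x$.
- (d) $|F_\Gamma|\le2q\cdot2^{a(\Gamma)}$, and every level $i$ has at most $q2^i$ nodes.

Rebuilding is shown in Algorithm 2. To initialize the map, we apply its grouping phase with $i=\ell-1$ to the list of all $N$ data entries.

**Algorithm 2.** Rebuild the levels $0,\dots,i$.

```
procedure Rebuild(i)
    X ← R                                              ▷ expansion phase
    for each band Γ with a(Γ) ≤ i, in preorder:
        replace each e in X with own(e) = Γ by Expand(0…0, e)
    for j ← i, …, 0:                                   ▷ grouping phase
        cut X into consecutive groups of four (the last may be smaller)
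        store the groups as the nodes of level j, in 3^r new tables
        X ← one node entry per group, covering the group's keys
    R ← X
```

*Proof of Lemma 4.*

**Invariants (a) and (b).** By Lemma 3, a Swap preserves validity, returns the label of $x$ in $F_\infty$, and changes only this label in $F_\infty$.

In $\mathrm{Rebuild}(i)$, we have $X=F_\Gamma$ just before $\Gamma$ is processed. The expansion phase therefore ends with $X=F_{\Delta_{i+1}}$. These entries are behind $\{i\}$, so their validity and expansions depend only on levels above $i$.

The grouping phase creates valid node entries, and expanding them undoes the grouping. Hence $F_\Delta$ is unchanged if $a(\Delta)>i$. If $a(\Delta)\le i$, it becomes the list of node entries of level $a(\Delta)$.

**Invariant (c).** We use induction on the depth $p$ and also show that
$$|Z|\le1+2p(k-1)Q .$$
For the root band, $F_\Gamma=R$ and $Z$ is the new data entry.

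Suppose the claim holds for $\Gamma$, and consider its child $\beta_j$. We use the notation of Lemma 3 for the primary call of $\Gamma$. Since $F_{\beta_j}=\operatorname{fr}_{\beta_j}(F_\Gamma)$, only the part within $I(e)$ can change.

Before the Swap, this part equals $\operatorname{fr}_{\beta_j}(X_{j-1})$ by (1). As $\operatorname{own}(e_{j-1})\succeq\beta_j$, the entry $e_{j-1}$ belongs to $F_{\beta_j}$. It contains $x$ and is the input of the primary call for $\beta_j$.

After the Swap, expanding the new tokens shows that this part equals
$$\operatorname{fr}_{\beta_j}(A_0\cdots A_m\,Z\,B_m\cdots B_0).$$
Thus $e_{j-1}$ has been replaced by $A_jZ'B_j$, where $Z'=A_{j+1}\cdots A_m\,Z\,B_m\cdots B_{j+1}$. None of these entries is expanded further, because their owners are $\succeq\beta_j$. The entries of $Z'$ are behind $\beta_j$, and $|Z'|\le|Z|+2(k-1)Q$.

**Invariant (d).** By the preceding bound, a Swap lengthens each frontier by at most $2Q+2r(k-1)Q\le q$.

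We use downward induction on $i$, starting from $|F_\infty|=N\le2q2^\ell$. Level $i$ is formed by grouping $F_{\Delta_{i+1}}$, so it has at most $2q2^{i+1}/4=q2^i$ nodes. If $a(\Gamma)=i$, then $F_\Gamma$ begins each epoch with at most $q2^i$ entries and gains at most $q2^i$ more. ∎

### 2.2 Reading Each Copy Once

A replay may itself expand tokens and thereby cause further replays. We now show that the lanes keep all of these calls apart.

**Lemma 5 (No Repeated Expansions).** Within an epoch of $\Gamma$, $\mathrm{Expand}(\lambda,e)$ is called at most once for each lane $\lambda$ and each entry $e$ owned by $\Gamma$. In particular, no record of a table $T_{i,\lambda}$ is fetched twice.

*Proof.* We prove the following statement by induction on the depth of $\Gamma$.

> $(W_\Gamma)$ For each fixed lane $\lambda$, the calls $\mathrm{Walk}(\Gamma,\lambda,x,e)$ can be assigned to pairwise distinct Swaps. The assigned Swap lies in the same epoch of $\Gamma$ as the call, and its primary call for $\Gamma$ has the same $x$ and $e$.

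For the root band, every call is primary, so the statement holds.

**$(W_\Gamma)$ implies the lemma for $\Gamma$.** Suppose a primary call for $\Gamma$ receives a key $x$ and an entry $e$ owned by $\Gamma$. By Lemma 4(b) and (c), $x$ is covered by a data entry in $F_\Gamma$ for the rest of the epoch. Since $x\in I(e)$, the entry $e$ never returns to $F_\Gamma$ in this epoch.

So $e$ is the input of at most one primary call for $\Gamma$ in the epoch. By $(W_\Gamma)$, line 2 expands it at most once per lane. The only other expansions are those made directly by the rebuild that ends the epoch. They concern distinct entries that are still in $F_\Gamma$, and these were not the input of any primary call for $\Gamma$.

This argument also shows that every expanded entry owned by $\Gamma$ belongs to $F_\Gamma$ at some time in the epoch.

**$(W_\Gamma)$ implies $(W_\beta)$ for each child $\beta$.** First consider a lane $\lambda0$. Each call for $\beta$ in this lane comes from line 4 of a different call for $\Gamma$ in lane $\lambda$. We assign it to the same Swap as that call. The nodes in $\Gamma$ are fixed during the epoch, so both calls for $\Gamma$ pass the same key and entry to $\beta$.

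Now consider a lane $\lambda\sigma$ with $\sigma\in\{\mathsf L,\mathsf R\}$. Each call for $\beta$ in this lane comes from expanding a token $(\beta,\sigma,y,f)$ in lane $\lambda$. By the first part, the tokens expanded in this way during an epoch of $\Gamma$ are distinct and have all belonged to $F_\Gamma$.

When the epoch begins, $F_\Gamma$ contains no tokens. By Lemmas 3(a) and 4(c), each of these tokens was therefore created by the primary call for $\Gamma$ in some Swap of the epoch. In that Swap, the primary call for $\beta$ received $y$ and $f$. We assign the replay to this Swap. A primary call for $\Gamma$ creates at most one token for each pair $(\beta,\sigma)$, so the assignment is injective.

In both cases, the call and its Swap share an epoch of $\Gamma$ and hence an epoch of $\beta$. This completes the induction. The claim about tables is the case $\Gamma=\{i\}$, since exactly one node entry is created for each node. ∎

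It remains to give the algorithms a fixed schedule.

**Theorem 6 (Oblivious Position Map).** There is an admissible position map with amortized cost $2^{O(r)}\log N$ per operation. Its space and initialization cost are $2^{O(r)}N$.

*Proof.* A token $(\beta,\sigma,y,f)$ is only created if $f$ is not behind $\beta$, because otherwise both returned lists are empty. Nested tokens thus have strictly increasing depths, and an entry fits in $O(r+3^r)$ words. We pad all entries to this size. *Dummy entries* are treated as owned by $\infty$.

**Padding the walks.** We always execute the expansion in line 2, on a dummy entry if $\Gamma$ does not own $e$. For a leaf, this is one real or dummy fetch. For an inner band, we call $\mathrm{Walk}(\beta,\lambda\sigma,\cdot,\cdot)$ for every child $\beta$ and both sides $\sigma$. All of these calls receive dummy entries, except for the required replay if there is one.

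The padding adds only dummy fetches. By induction, a padded walk through $\Gamma$ in lane $\lambda$ fetches exactly once, in a fixed order, from each table $T_{i,\lambda\lambda'}$ with $i\in\Gamma$. It makes at most $(r+1)3^r|\Gamma|$ calls of Walk.

The root list and all lists within a walk have $2^{O(r)}$ words. We keep them in secret arrays and edit them by conditional copies over all pairs of source and target positions. This needs $O(1)$ private words. A padded walk or expansion for $\Gamma$ thus costs $2^{O(r)}|\Gamma|$.

**Padding the rebuilds.** When processing $\Gamma$, we keep $X$ in an array of length $2q2^{a(\Gamma)}$, which suffices by Lemma 4(d). For each position we run one padded expansion and write $Q$ output slots. These hold the expansion or the unchanged entry, followed by dummies. We then compact the output and truncate it to the length for the next element of $\prec$.

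Grouping is a scan that produces $q2^j$ possibly empty nodes for level $j$. Empty nodes yield dummy entries.

**Cost.** A level $i$ belongs to $r+1$ bands. Each such band $\Gamma$ performs $2q2^{a(\Gamma)}$ expansions per $2^{a(\Gamma)}$ Swaps. A budget of $(1+2q(r+1))2^i$ therefore suffices for each table of level $i$, and building the level costs $2^{O(r)}2^i$.

The amortized cost of the walks, expansion phases, and grouping phases is at most
$$2^{O(r)}\ell+\sum_\Gamma\frac{2q2^{a(\Gamma)}\cdot2^{O(r)}|\Gamma|}{2^{a(\Gamma)}}+\sum_{i<\ell}\frac{2^{O(r)}2^i}{2^i}=2^{O(r)}\ell ,$$
where we use $\sum_\Gamma|\Gamma|=(r+1)\ell$. Summing the level sizes bounds the space and the initialization cost.

The schedule is now fixed, handles are never inspected, and Lemma 5 excludes repeated fetches. The program is therefore admissible. ∎

## 3 Three-Server ORAM from the Position Map

For single-word blocks, we could store the blocks as labels. For larger blocks, we want to avoid paying the factor $2^{O(r)}$ on their contents. We therefore keep the blocks in separate tables and update their handles while the map is rebuilt.

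### 3.1 Processing the Operations

We divide time into *periods* of $N$ accesses. When a period begins, a table $P_*$ holds all $N$ blocks. The $t$-th access of the period writes the resulting block to position $t$ of a secret array, the *log*.

The binary representation of $t$ divides the first $t$ log positions into windows, with one window of length $2^j$ for each set bit $j$. Larger windows come first. For each window we keep two tables with one record per position:

- a table $P_j$ holding the logged blocks;
- a *forwarding table* $G_j$, which has been prepared but not yet filled.

The label of a key is either $(*,h)$ with a handle for $P_*$, or $(j,h,h')$ with handles for the corresponding records of $P_j$ and $G_j$. We call the first component its *tag*.

Let the $t$-th access be to key $x$, and let $2^\nu$ be the largest power of two dividing $t$.

1. Prepare $P_\nu$ and $G_\nu$ for the positions $t-2^\nu+1,\dots,t$. This defines a new label with tag $\nu$ for each of these positions.
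2. Swap the label of $x$ with the new label of position $t$, postponing the rebuild.
3. Fetch once from $P_*$ and from each $P_j$ for which bit $j$ of $t-1$ is set. Use the old handle in the table named by the old tag, and $\bot$ elsewhere.
4. Return the block and write its possibly updated value to the log. Fill $P_\nu$ from the log.

### 3.2 Forwarding the Labels

The new window absorbs the windows $j<\nu$. We fill each such $G_j$ with the new labels of its positions. Then we run $\mathrm{Rebuild}(\min\{\nu,\ell-1\})$ with one addition.

For each $j<\nu$, directly after the leaf $\{j\}$ has been processed, we scan $X$ and fetch once from $G_j$ per array position. A data entry with label $(j,h,h')$ fetches its new label using $h'$. All other fetches are dummies. Afterward, we discard $P_j$ and $G_j$.

If $t=N$, the expansion phase ends with all $N$ data entries in $X$, tagged $*$ or $\ell$. For each entry, we fetch once from $P_*$ and once from $P_\ell$, one of the two being a dummy fetch. We store the blocks in a new table $P_*$ and put its handles into the labels. The grouping phase then starts the next period.

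**Theorem 7 (Near-Optimal Three-Server ORAM).** There is a perfectly secure ORAM for $N$ blocks of $d$ words that uses three storage-only servers and $O(1)$ private words. Its space and initialization cost are $O(dN)$, and its amortized cost per access is
$$O\Big(\big(d+2^{O(\sqrt{\log\log N})}\big)\log N\Big).$$

*Proof.* The position map never inspects labels. Changing the label of a data entry in $X$ changes only that label in the subsequent frontiers. The analysis of Section 2 therefore still applies.

**Correctness.** We must show that the scan after leaf $\{j\}$ finds every current label with tag $j$. At this point $X=F_{\Delta_{j+1}}$. If $j=\ell-1$, this list contains all data entries.

Otherwise, consider the access that prepared $P_j$, which was $2^j$ accesses earlier. Every current label with tag $j$ was then placed in $R$ or $X$. It thus belonged to $F_{\Delta_{j+1}}$ after that access's call of $\mathrm{Rebuild}(j)$. The epoch of $\Delta_{j+1}$ has lasted from then until the present expansion phase. By Lemma 4(b) and (c), the entry is still in this frontier unless its key was accessed, in which case the label is no longer current.

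Every label therefore points to the latest version of its block.

**Security.** The schedule depends only on $t$, $N$, and $d$. Each handle for a block or forwarding table occurs in at most one current label, and this label is replaced when the handle is used. Together with Theorem 6, this shows that the program is admissible. Lemma 2 gives perfect security.

**Cost.** Budgets of $2N$ for $P_*$, $2^j$ for $P_j$, and $4q2^j$ for $G_j$ suffice. The tables with index $j$ are built at most once per $2^j$ accesses. They contribute $O(d+q)$ to the amortized cost, and $P_*$ contributes $O(d)$. The additional scans only increase the cost of rebuilding by a constant factor.

With Theorem 6, the cost is $O((d+g)\log N)$ for some $g=2^{O(r)}$. The space and initialization cost are $O((d+g)N)$.

If $d<g$, we pack $\lceil g/d\rceil$ consecutive blocks into one block of $\Theta(g)$ words and select the requested part by a scan. This preserves the cost bound and reduces the space and initialization cost to $O(dN)$. Rounding the number of blocks up to a power of two affects only constants. ∎

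For blocks of at least $\log^{1+\varepsilon}N$ bits, we have $d\ge g$ for large $N$. The overhead is then $O(\log N)$, which matches the lower bound [12].

## 4 Three-Party Computation with Random Access

In secure computation there is no trusted client. The operations and their results are secret-shared among the parties, who emulate the client jointly. We consider three parties with private channels, one of whom may be corrupted semi-honestly.

We use two standard facts. First, the parties can evaluate a randomized Boolean circuit of size $s$, with private inputs and outputs, with perfect security and $O(s)$ bits of communication [3]. Second, perfect security is preserved under sequential composition [6].

**Theorem 8 (Distributed ORAM).** Three parties can maintain a secret-shared array of $N$ blocks of $D\le N^{O(1)}$ bits with perfect security against one semi-honest party. After initialization, the amortized communication per access is
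$$O(D\log N)+\log^2N\cdot2^{O(\sqrt{\log\log N})}\ \text{ bits.}$$

*Proof.* Each party plays one server of Theorem 7, with $d=\lceil D/w\rceil$. The schedule and its counters are public. Each permutation in Appendix A is sampled locally by the party that is allowed to know it.

The remaining client state is held as three XOR shares. The client performs $O(1)$ steps per transferred word. On secret words it only needs fresh random bits, XOR, addition, comparison, and conditional copying.

Each step is thus a circuit of size $O(w)$. The circuit reconstructs the state, performs the step, and shares the state afresh. It also exchanges with each server the word or record position that the client would have exchanged.

With ideal circuit evaluations, a party sees its server's view and independent uniform shares. By Theorem 7, this distribution does not depend on the operations. The two facts above give perfect security at $O(w)$ bits per step. ∎

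This improves on the bound of [10] whenever $D=o(\log^2N/\log\log N)$. For much larger blocks, their use of computing servers gives a better dependence on $D$. The lower bound of [12] does not apply to computing servers.

## 5 Conclusion and Future Work

We replace the recursive position map of a perfectly secure three-server ORAM by a single search tree that is rebuilt level by level. Replaying old searches keeps the number of saved pointers small. The resulting overhead is $\log^{1+o(1)}N$ for single-word blocks and optimal for slightly larger ones.

**Future Work.** The main remaining question is whether the factor $2^{O(\sqrt{\log\log N})}$ can be removed for single-word blocks. With our parameters, this factor exceeds $\log N$ for realistic memory sizes, so the improvement is asymptotic. It would also be interesting to de-amortize the construction, to tolerate malicious servers, or to use only two servers.

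## References

[1] I. Abraham, C. W. Fletcher, K. Nayak, B. Pinkas, and L. Ren. Asymptotically tight bounds for composing ORAM with PIR. *PKC*, 2017.

[2] G. Asharov, I. Komargodski, W.-K. Lin, K. Nayak, E. Peserico, and E. Shi. OptORAMa: Optimal oblivious RAM. *Journal of the ACM* 70(1), 2022.

[3] M. Ben-Or, S. Goldwasser, and A. Wigderson. Completeness theorems for non-cryptographic fault-tolerant distributed computation. *STOC*, 1988.

[4] M. A. Bender, M. Farach-Colton, J. T. Fineman, Y. R. Fogel, B. C. Kuszmaul, and J. Nelson. Cache-oblivious streaming B-trees. *SPAA*, 2007.

[5] C. H. Bennett. Time/space trade-offs for reversible computation. *SIAM Journal on Computing* 18(4), 1989.

[6] R. Canetti. Security and composition of multiparty cryptographic protocols. *Journal of Cryptology* 13(1), 2000.

[7] T.-H. H. Chan, J. Katz, K. Nayak, A. Polychroniadou, and E. Shi. More is less: Perfectly secure oblivious algorithms in the multi-server setting. *ASIACRYPT*, 2018.

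[8] T.-H. H. Chan, E. Shi, W.-K. Lin, and K. Nayak. Perfectly oblivious (parallel) RAM revisited, and improved constructions. *ITC*, 2021.

[9] B. Chazelle and L. J. Guibas. Fractional cascading: I. A data structuring technique. *Algorithmica* 1, 1986.

[10] B. Hemenway Falk, D. Noble, and R. Ostrovsky. MetaDORAM: Info-theoretic distributed ORAM with less communication. *ITC*, 2025.

[11] O. Goldreich and R. Ostrovsky. Software protection and simulation on oblivious RAMs. *Journal of the ACM* 43(3), 1996.

[12] K. G. Larsen, M. Simkin, and K. Yeo. Lower bounds for multi-server oblivious RAMs. *TCC*, 2020.

[13] S. Lu and R. Ostrovsky. Distributed oblivious RAM for secure two-party computation. *TCC*, 2013.

[14] T. Thießen and J. Vahrenhold. Optimal offline ORAM with perfect security via simple oblivious priority queues. *ISAAC*, 2024.

[15] X. S. Wang, K. Nayak, C. Liu, T.-H. H. Chan, E. Shi, E. Stefanov, and Y. Huang. Oblivious data structures. *CCS*, 2014.

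## A Read-Once Tables on Three Servers

The permuted shares and the linked-list compaction below follow Chan et al. [7]. We number the servers modulo $3$.

*Proof of Lemma 2.* Every word written to a secret array is split into three fresh XOR shares, one per server. A table with $n$ records and budget $m$ is extended by $m$ dummy records and implemented as follows.

- **Prepare.** For each $s$, generate an independent uniform permutation $\pi_s$ of $\{1,\dots,n+m\}$ by a Fisher–Yates shuffle. Do this in the clear on server $s+1$. The handle of record $j$ is $(\pi_0(j),\pi_1(j),\pi_2(j))$. A scan copies the handles into a secret array.
- **Fill.** Split each record $j$, including the dummies, into three fresh shares. Write share $s$ to position $\pi_s(j)$ of a temporary array on server $s+1$. Then copy this array sequentially to server $s$.
- **Fetch.** In the $u$-th fetch, always read the handle of dummy record $n+u$ from the secret array. Substitute it for the argument if the argument is $\bot$. Read the three indicated shares and combine them.

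**Cost.** Prepare and Fill do $O(c)$ work per record, and Fetch does $O(c)$ work. All three proceed word by word with $O(1)$ private words.

**Security.** Fix an operation sequence and a server $s$, and condition on all permutations. Since the program is deterministic, all values that it shares are then fixed. Server $s$ sees one share of each array word and two of the three shares of each table word. These shares are uniform and independent, so their distribution depends on neither the operations nor the permutations.

Apart from these shares and the fixed schedule, the server sees two things for each table:

- the permutation $\pi_{s-1}$, together with its generation and use;
- the positions $\pi_s(j_1),\pi_s(j_2),\dots$ of the fetched records.

By admissibility, the indices $j_1,j_2,\dots$ are distinct and do not depend on any permutation. Their images under $\pi_s$ therefore form a uniformly random sequence of distinct positions, whose length is fixed by the schedule. This sequence is independent of $\pi_{s-1}$ and of all other tables. The entire view thus has the same distribution for all operation sequences of a given length.

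**Compaction.** Prepare a table with $n$ records and budget $n$. Scan the input backward, keeping the handle of the most recently seen non-dummy record, initially $\bot$. Attach this handle to each record before updating it. Fill the table with the result.

The non-dummy records now form a linked list in their original order, and the client holds the handle of its head. Follow the list for exactly $n$ fetches, using dummy fetches after its end, and write the results sequentially. This program is admissible and costs $O(cn)$. ∎
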